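# A short proof of the multi-dimensional Matsumoto–Yor opposite drift theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gérard, Sabot and Zeng extended Lamperti's relation and the Matsumoto–Yor opposite drift theorem to Brownian motions interacting on a weighted graph. We give a short proof of both results from textbook stochastic calculus. We show directly that the law of the interacting system has a density, with respect to the law of the independent system, which depends only on the terminal values of the clocks. Such a density affects neither conditioning on these values nor coordinatewise time changes. The Sabot–Zeng hitting time theorem and the normalization of the Sabot–Tarrès–Zeng distribution, on which the earlier proofs rest, follow as by-products.

## 1. Introduction

### The theorem

Let $V$ be a finite set and $W$ a symmetric $V\times V$ matrix with nonnegative entries. Fix $\theta\in(0,\infty)^V$ and $\eta\in[0,\infty)^V$. A vector also denotes the corresponding diagonal matrix. Products, functions and inequalities of vectors are taken coordinatewise.

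Let $\Delta$ be the set of $t\in[0,\infty)^V$ such that $tW$ has spectral radius less than $1$, or equivalently such that $\sum_k(tW)^k$ converges. This set is relatively open, and $0\le t'\le t\in\Delta$ implies $t'\in\Delta$. For $t\in\Delta$ and $x\in\mathbb R^V$, put

$$
R=(I-tW)^{-1}=\sum_{k\ge0}(tW)^k,\qquad G=Rt,\qquad \psi=R(x+t\eta),\qquad a=\eta+W\psi .
$$

When $t>0$, the matrix $tW$ is similar to $\sqrt t\,W\sqrt t$, which is symmetric with nonnegative entries. In that case $t\in\Delta$ if and only if $t^{-1}-W$ is positive definite, and then $G=(t^{-1}-W)^{-1}$.

Let $B$ be a standard Brownian motion in $\mathbb R^V$. The system of Gérard, Sabot and Zeng [4] is

$$
d\rho_i=dB_i-\Big(\tfrac12+e^{\rho_i}a_i(T,e^\rho)\Big)du,\qquad dT_i=e^{2\rho_i}du,\qquad \rho(0)=\log\theta,\quad T(0)=0. \tag{1}
$$

The system of Sabot and Zeng [9] is

$$
dX_i=\mathbf 1_{u<\tau_i}\big(dB_i-a_i(u\wedge\tau,X)\,du\big),\qquad X(0)=\theta, \tag{2}
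$$

where $\tau_i$ is the first zero of $X_i$. As long as these equations make sense, the clocks $T(u)$ and $u\wedge\tau$ remain in $\Delta$, because $I-tW$ is singular when $tW$ has spectral radius $1$.

Finally, set $H_\beta=2\beta-W$, write $H_\beta>0$ when this matrix is positive definite, and define

$$
\nu(d\beta)=\mathbf 1_{H_\beta>0}\Big(\frac2\pi\Big)^{|V|/2}
\exp\Big(-\tfrac12\langle\theta,H_\beta\theta\rangle-\tfrac12\langle\eta,H_\beta^{-1}\eta\rangle+\langle\eta,\theta\rangle\Big)\frac{\prod_i\theta_i}{\sqrt{\det H_\beta}}\,d\beta .
$$

We do not assume that $\nu$ has mass one.

**Theorem** ([4, Lemma 2.1 and Theorems 2.1, 2.2]).

**(a)** *Equation (1) has a pathwise unique strong solution, defined for all $u\ge0$.*

**(b)** *The limit $\tau=T(\infty)$ is almost surely finite, and $1/(2\tau)$ has law $\nu$.*

**(c)** *The process $\hat B$ defined by*

$$
\rho_i(u)=\log\theta_i+\hat B_i(u)+\frac u2+\log\frac{\tau_i-T_i(u)}{\tau_i} \tag{3}
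$$

*is a standard Brownian motion in $\mathbb R^V$, independent of $\tau$. The processes $(\rho_i,T_i)$, $i\in V$, are conditionally independent given $\tau$.*

**(d)** *Let $X$ solve (2). Almost surely, each $U_i(t)=\int_0^tX_i(r)^{-2}dr$ is a bijection from $[0,\tau_i)$ onto $[0,\infty)$. The processes $T_i=U_i^{-1}$ and $\rho_i=\log (X_i\circ T_i)$ solve (1) for some standard Brownian motion.*

Parts (b) and (c) are the opposite drift theorem, and (d) is the multi-dimensional Lamperti relation.

### Previous proofs

The one-dimensional theorem is due to Matsumoto and Yor [6]. The only proofs of the multi-dimensional theorem that I know are those of [4] and of its expanded version [3]. They rest on two substantial results:

* The measure $\nu$ is a probability (Sabot, Tarrès and Zeng [8] for $\eta=0$; Letac and Wesołowski [5] in general).
* The solution of (2) is a $\nu$-mixture of independent three-dimensional Bessel bridges (Sabot and Zeng [9, Theorem 1]).

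From there they prove (d) and deduce (a)–(c). The difficulty is that each coordinate has its own time change, and they give two ways around it. One identifies a generator using a strong Markov property at multi-parameter stopping times [9, Theorem 2]. The other integrates the Girsanov densities of time-changed Bessel bridges against $\nu$. It uses a nonlinear change of variables and the matrix identities of [9, Lemma 2], and then identifies the result by a long Itô computation.

### What is new

The contribution is the proof. We show first, and directly, that the law of either system has the density

$$
D(\tau)=\frac{\mathbf 1_{\tau\in\Delta}}{\sqrt{\det(I-\tau W)}}
\exp\Big(\tfrac12\langle\theta,W\theta\rangle+\langle\eta,\theta\rangle-\tfrac12\big\langle\eta,(\tau^{-1}-W)^{-1}\eta\big\rangle\Big) \tag{4}
$$

with respect to the law of the same system with $W=0$ and $\eta=0$. The reason is that $-a$ is the logarithmic gradient of a function that solves the backward heat equation in each pair $(t_i,x_i)$ separately. The speeds of the clocks therefore play no role.

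Formula (4) could be deduced from the results of [4, 9]. Proving it first removes the need for both results listed above, and for Bessel bridges, multi-parameter stopping times and integration against $\nu$. We use only the following standard tools [7]:

* Itô's formula and Girsanov's theorem;
* the Dambis–Dubins–Schwarz theorem;
* existence and uniqueness, up to explosion, for equations with smooth coefficients;
* the density of a Brownian hitting time.

Even the one-dimensional opposite drift theorem is proved below.

Several ingredients are borrowed. The martingale $\psi$, its bracket and their use against explosion come from [9, Lemma 1]. The function $h$ of Lemma 3 appears in [4, Section 4.2], following [9], as a factor in the outcome of the integration against $\nu$. The path transformation in Lemma 2 comes from [6, 2]. Reweighting Brownian motion by a function of its exponential functionals is studied by Baudoin and O'Connell [1].

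## 2. Independent coordinates and their Doob transforms

We treat (1) and (2) together. Consider

$$
dx_i=\sigma_i\,dB_i+b_i(T,x)\,dT_i,\qquad dT_i=\sigma_i^2\,du,\qquad (T,x)(0)=(0,\theta), \tag{5}
$$

in two cases:

* **geometric:** $\sigma_i=x_i$;
* **absorbed:** $\sigma_i=1$ before the first zero of $x_i$, and $\sigma_i=0$ from then on.

In both cases $\langle x_i,x_j\rangle=\delta_{ij}T_i$, and we write $\tau=T(\infty)$.

For $b=-a$, the absorbed system is (2). In the geometric system each $x_i/\theta_i$ is a stochastic exponential, so $x>0$. By Itô's formula, the geometric system with $b=-a$ is equivalent to (1) through $x=e^\rho$.

All laws below are laws of the path $(T,x)$, and $\mathcal F_v$ is the $\sigma$-field generated by the path up to time $v$.

### The free system

Call (5) *free* when $b=0$. Its solution is explicit: $x_i=\theta_ie^{B_i-u/2}$ in the geometric case, and $x_i$ is $\theta_i+B_i$ stopped at $0$ in the absorbed case. Denote the two laws by $Q_{\rm geo}$ and $Q_{\rm abs}$, or by $Q$ in statements valid for both. Under $Q$ the coordinates are independent, $\tau$ is finite and $x(\infty)=0$.

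Let $\Lambda$ be the map in (d). It sends an absorbed path $X$ to $(T_i,X_i\circ T_i)_{i\in V}$, where $T_i=U_i^{-1}$. It is defined when every $U_i$ maps $[0,\tau_i)$ onto $[0,\infty)$, and it preserves $\tau$. The classical Lamperti relation says that

$$
\Lambda\text{ is defined }Q_{\rm abs}\text{-almost surely and maps }Q_{\rm abs}\text{ to }Q_{\rm geo}. \tag{6}
$$

Indeed, under $Q_{\rm geo}$ the Dambis–Dubins–Schwarz theorem gives $x_i=X_i\circ T_i$, where $X_i$ is a Brownian motion started at $\theta_i$. Since $x_i>0$ and $x_i(\infty)=0$, the first zero of $X_i$ is $\tau_i$. Since $T_i'=X_i(T_i)^2$, we have $T_i^{-1}=U_i$. Each stopped path $X_i$ is a function of $x_i$, so these paths are independent. This proves (6).

In particular, under either law $Q$, the $\tau_i$ are independent Brownian hitting times. Thus $\tau$ has density $f(\cdot,\theta)$, where

$$
f(s,x)=\prod_{i\in V}\frac{x_i}{\sqrt{2\pi s_i^3}}\,e^{-x_i^2/(2s_i)},\qquad s,x\in(0,\infty)^V .
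$$

### Doob transforms

The next lemma is Girsanov's theorem with the usual localization. We shall use it once with a finite horizon and once with an infinite horizon.

**Lemma 1.** *Let $E$ be a relatively open subset of $[0,\infty)^V\times\mathbb R^V$ containing $(0,\theta)$. Let $h>0$ be smooth on $E$, with*

$$
\partial_{t_i}h+\tfrac12\partial_{x_i}^2h=0\qquad\text{for every }i\in V. \tag{7}
$$

*Let $P$ be the law of an $E$-valued solution of (5), defined for all times, with $b=\nabla_x\log h$. Fix $v\in(0,\infty]$, and let $C_v$ be the event that the path stays in a compact subset of $E$ during $[0,v)$. If $P(C_v)=1$, then*

$$
dP=\mathbf 1_{C_v}\,\frac{h(T(v),x(v))}{h(0,\theta)}\,dQ\qquad\text{on }\mathcal F_v .
$$

*Proof.* Take relatively open sets $E_m\uparrow E$ that contain $(0,\theta)$ and have compact closure in $E$. Let $S_m$ be the minimum of $v$ and the exit time from $E_m$. Then $\{S_m=v\}\uparrow C_v$.

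Equation (7) reads $\partial_{t_i}\log h+\frac12\partial_{x_i}^2\log h=-\frac12b_i^2$. Hence, by Itô's formula,

$$
d\log h(T,x)=\sum_i\big(b_i\,dx_i-\tfrac12b_i^2\,dT_i\big)=\sum_i\big(b_i\sigma_i\,dB_i+\tfrac12b_i^2\sigma_i^2\,du\big).
$$

So the process $Z=h(0,\theta)/h(T,x)$, stopped at $S_m$, is the stochastic exponential of $-\sum_i\int_0^{\cdot\wedge S_m}b_i\sigma_i\,dB_i$. It is bounded above and below by positive constants.

Reweight the underlying probability by $Z_\infty$. By Girsanov's theorem, $B'=B+\int_0^{\cdot\wedge S_m}b\sigma\,du$ becomes a Brownian motion. Up to time $S_m$ we have $dx_i=\sigma_i\,dB_i'$, so up to that time the path coincides with the free solution driven by $B'$. Undoing the reweighting gives, for $\Gamma\in\mathcal F_v$,

$$
P(\Gamma,\ S_m=v)=\mathbb E_Q\Big[\frac{h(T(v),x(v))}{h(0,\theta)};\ \Gamma,\ S_m=v\Big].
$$

Let $m\to\infty$ and use monotone convergence. ∎

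The first application is the classical theorem of Matsumoto and Yor.

**Lemma 2.** *Under $Q_{\rm geo}$, conditionally on $\tau$, the coordinates $(T_i,x_i)$ are independent and the process $\hat B$ in (3) is a standard Brownian motion.*

*Proof.* Fix $s\in(0,\infty)^V$. Starting from a standard Brownian motion $B$, define

$$
y(u)=\theta e^{B(u)+u/2},\qquad A(u)=\int_0^uy(r)^2dr,\qquad T=\frac{sA}{s+A},\qquad x=\frac{sy}{s+A}=y\,\frac{s-T}{s}.
$$

Let $Q^s$ be the law of $(T,x)$. Its coordinates are independent. Since $A(\infty)=\infty$, this path has $\tau=s$, and the last identity then says that $\hat B=B$. It therefore suffices to show that $Q_{\rm geo}=\int Q^sf(s,\theta)\,ds$.

We have $dT_i=x_i^2\,du$ and

$$
dx_i=x_i\,dB_i+\Big(\frac1{x_i}-\frac{x_i}{s_i-T_i}\Big)dT_i .
$$

This is (5) with $b=\nabla_x\log f(s-t,x)$ on $E=\{0\le t<s,\ x>0\}$. The function $f(s-t,x)$ satisfies (7), because each factor of $f$ is minus the space derivative of the heat kernel. For $v<\infty$ we have $Q^s(C_v)=1$ by continuity. Lemma 1 gives, for $\Gamma\in\mathcal F_v$,

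$$
f(s,\theta)\,Q^s(\Gamma)=\mathbb E_{Q_{\rm geo}}\big[f(s-T(v),x(v));\ \Gamma,\ T(v)<s\big].
$$

Integrate over $s$. Since $f(\cdot,x)$ is a probability density, the right side becomes $Q_{\rm geo}(\Gamma)$. The two measures agree on every $\mathcal F_v$ with $v<\infty$, so they are equal. ∎

## 3. The interaction is a function of $\tau$

From now on $b=-a$ and $E=\Delta\times\mathbb R^V$. We check the two hypotheses of Lemma 1 with $v=\infty$.

The definitions give

$$
\psi=x+ta,\qquad a=R^\top(Wx+\eta),\qquad G=t(I+WG),\qquad I+WG=R^\top .
$$

Differentiate the first and third identities, using $da=W\,d\psi$. This yields

$$
d\psi=R\,(dx+a\,dt),\qquad dG=R\,(dt)\,R^\top, \tag{8}
$$

where $a\,dt$ is the vector $(a_i\,dt_i)_i$ and $(dt)$ is a diagonal matrix.

**Lemma 3.** *Let $\Phi=\langle x,a\rangle+\langle\eta,\psi\rangle$. The function*

$$
h(t,x)=\det(I-tW)^{-1/2}\,e^{-\Phi/2}
$$

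*satisfies $\nabla_x\log h=-a$ and (7) on $E$.*

*Proof.* By (8) and $a=R^\top(Wx+\eta)$,

$$
d\Phi=\langle a,dx\rangle+\langle Wx+\eta,d\psi\rangle=\langle a,\ 2\,dx+a\,dt\rangle .
$$

Also $\partial_{x_i}a_i=(WR)_{ii}=-\partial_{t_i}\log\det(I-tW)$. Therefore

$$
\partial_{x_i}h=-a_ih,\qquad \partial_{x_i}^2h=\big(a_i^2-(WR)_{ii}\big)h=-2\,\partial_{t_i}h. \qquad ∎
$$

**Lemma 4.** *Let $(T,x)$ solve (5) with $b=-a$, in either case, up to its lifetime $\zeta\le\infty$. Almost surely, the path stays in a compact subset of $E$ during $[0,\zeta)$.*

*Proof.* Evaluate $R$, $G$ and $\psi$ along the path. The function $\psi$ is affine in $x$ and $T$ has finite variation, so Itô's formula for $\psi$ has no second-order term. By (8),

$$
d\psi=R\,\sigma\,dB,\qquad d\langle\psi_i,\psi_j\rangle=\sum_kR_{ik}R_{jk}\,dT_k=dG_{ij}.
$$

Thus $\psi$ is a local martingale on $[0,\zeta)$ with bracket $G$. In particular, $\psi_i$ is a Brownian motion started at $\theta_i$ and run with the clock $G_{ii}$.

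The series for $R$ shows that $\psi\ge x\ge0$. Brownian motion eventually takes negative values, so $G_{ii}$ is almost surely bounded on $[0,\zeta)$, and hence so is $\psi_i$. The relations

$$
0\le x_i\le\psi_i,\qquad T_i\le G_{ii},\qquad G_{ij}^2\le G_{ii}G_{jj},\qquad R=I+GW
$$

show that $x$, $T$ and $R$ are bounded too. By monotone convergence, $\sum_k(T(\zeta-)W)^k=\lim_{u\uparrow\zeta}R$ is finite. Hence $T(\zeta-)\in\Delta$, which proves the lemma. ∎

**Proposition 5.** *In either case, the law $P$ of any solution of (5) with $b=-a$, defined for all times, satisfies $dP=D(\tau)\,dQ$, with $D$ given by (4).*

*Proof.* By Lemmas 3 and 4, Lemma 1 applies with $v=\infty$. Under $Q$ we have $T\uparrow\tau$ and $x\to0$, so $C_\infty=\{\tau\in\Delta\}$ almost surely. The density is therefore $\mathbf 1_{\tau\in\Delta}\,h(\tau,0)/h(0,\theta)$. This equals (4), because

$$
\Phi(\tau,0)=\big\langle\eta,(\tau^{-1}-W)^{-1}\eta\big\rangle,\qquad \Phi(0,\theta)=\langle\theta,W\theta\rangle+2\langle\eta,\theta\rangle. \qquad ∎
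$$

## 4. Proof of the theorem

**(a)** The geometric system has smooth coefficients on $E$. It therefore has a pathwise unique strong solution up to a lifetime $\zeta$, and on $\{\zeta<\infty\}$ this solution leaves every compact subset of $E$. Lemma 4 gives $\zeta=\infty$.

**(b)** By Proposition 5, $\tau$ is finite and has law $D(s)f(s,\theta)\,ds$. Put $\beta=1/(2s)$. Then $|ds_i|=2s_i^2\,d\beta_i$, so $f(s,\theta)\,ds$ becomes

$$
\prod_i\sqrt{2/\pi}\;\theta_i\sqrt{s_i}\;e^{-\theta_i^2\beta_i}\,d\beta_i .
$$

Moreover $s^{-1}-W=H_\beta$ and $\det(I-sW)=\det H_\beta\prod_is_i$. On multiplying by $D(s)$, the factors $\sqrt{s_i}$ cancel and we obtain $\nu(d\beta)$.

**(c)** A density that is a function of $\tau$ does not change conditional laws given $\tau$. By Proposition 5, the conclusion of Lemma 2 thus holds for the solution of (1). The conditional law of $\hat B$ is Wiener measure for almost every value of $\tau$, so $\hat B$ is independent of $\tau$.

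**(d)** By Proposition 5, $X$ has law $D(\tau)\,Q_{\rm abs}$. By (6), $\Lambda(X)$ is almost surely defined, which is the claim about the $U_i$. Since $\Lambda$ preserves $\tau$, (6) also shows that $\Lambda(X)$ has law $D(\tau)\,Q_{\rm geo}$. By Proposition 5 again, this is the law of the solution in (a). Consequently

$$
\tilde B_i(u)=\rho_i(u)-\log\theta_i+\int_0^u\Big(\tfrac12+e^{\rho_i}a_i(T,e^\rho)\Big)dr,\qquad i\in V,
$$

is a standard Brownian motion in the filtration of $(\rho,T)$, and (1) holds with $\tilde B$ in place of $B$. ∎

**By-products.** The proof of (b) shows that $\nu$ has mass one, which is the integral formula of [8, 5]. In the absorbed case, Proposition 5 shows that the hitting times of (2) satisfy $1/(2\tau)\sim\nu$. It also shows that, given $\tau$, the $X_i$ are independent Brownian motions conditioned on their hitting times of $0$. By Williams [10] these are three-dimensional Bessel bridges, so we recover [9, Theorem 1].
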